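# The exact restricted isometry threshold for the recovery of cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traonmilin and Gribonval proved that a cone $\Sigma$ in a Hilbert space is stably recovered by minimizing a regularizer $f$ whenever the restricted isometry (RIP) constant on $\Sigma-\Sigma$ is below a certain number. They asked whether that number is sharp for each $(\Sigma,f)$. We replace it by the exact threshold, for every cone and every regularizer, and prove stable recovery up to that threshold. We compute the threshold for the $\ell^1$, group and nuclear norms in every dimension and at every sparsity. For sparsity in $J$ levels, the known bound $1/\sqrt{J+2}$ improves to $1/\sqrt{J+1}$ for $J=2,3$, and to $(1+o(1))\sqrt{2/J}$ for large $J$. These values are sharp, and no convex regularizer does better.

## 1. Introduction

Let $H$ be a real or complex Hilbert space. All Hilbert norms are written $|\cdot|$. Let $\Sigma\neq\{0\}$ be a cone, meaning $t\Sigma\subset\Sigma$ for $t\ge0$, and put $S=\Sigma-\Sigma$. For a bounded operator $M$ from $H$ to a Hilbert space, set
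$$\delta(M)=\sup\{\,\big||Ms|^2-1\big| : s\in S,\ |s|=1\}.$$
A *regularizer* is a function $f:H\to\mathbb R\cup\{+\infty\}$ that is finite on $\Sigma$. Its set of nonzero descent vectors is
$$T_f=\{z\ne0: f(x+z)\le f(x)\text{ for some }x\in\Sigma\}.$$
Every $x_0\in\Sigma$ is the unique minimizer of $f$ on $\{x:Mx=Mx_0\}$ if and only if $\ker M\cap T_f=\emptyset$. We call this *uniform recovery*.

### 1.1 Previous results

Let $\|\cdot\|_\Sigma$ be the gauge of the closed convex hull of the unit vectors of $\Sigma$. The main theorem of Traonmilin and Gribonval [1] gives uniform and stable recovery when
$$\delta(M)<\delta_{\rm TG}(f)=\inf_{z\in T_f}\sup_{x\in\Sigma}\delta(x,z).$$
For unions of subspaces and for general cones, $\delta(x,z)$ is respectively
$$\frac{-\operatorname{Re}\langle x,z\rangle}{|x|\sqrt{\|x+z\|_\Sigma^2-|x+z|^2+|z|^2}}
\qquad\text{and}\qquad
\frac{-2\operatorname{Re}\langle x,z\rangle}{\|x+z\|_\Sigma^2-2\operatorname{Re}\langle x,z\rangle}.\tag{1}$$
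They also give a refinement for cones that combines the two expressions. To our knowledge this remains the best general sufficient condition. The following is known about particular models and about sharpness.

* **Sparse vectors and low-rank matrices.** Cai and Zhang [2] proved that $\delta(M)<1/\sqrt2$ suffices. The counterexamples in [2, 3] approach this value as the sparsity $K$ grows. The recent extension to the LASSO [4] is also sharp in this asymptotic sense. Whether $1/\sqrt2$ is sharp for fixed sparsity and dimension is asked in [1, §7].
* **Sparsity in $J\ge2$ levels.** For weights $w_j$ and sparsities $K_j$, the bound of [1] is $(2+J\kappa_w^2)^{-1/2}$, where $\kappa_w=\max_jw_j\sqrt{K_j}/\min_jw_j\sqrt{K_j}$. Bastounis and Hansen [5] showed that this order of dependence is necessary for the unweighted $\ell^1$ norm.
* **Optimal regularizers.** Traonmilin, Vaiter and Gribonval [6, 7] bracket the sharp threshold between $\delta_{\rm TG}$ and a constant $\delta_{\rm nec}$ obtained by testing hyperplane projections. They prove that the $\ell^1$ and nuclear norms maximize these two surrogates among coercive continuous convex regularizers. In [6] they pose the problems of finding expressions for the sharp threshold itself and of deciding whether it equals $\delta_{\rm nec}$.

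### 1.2 The general theorem

Let $P_z$ be the orthogonal projection onto $z^\perp$, and let $Y_+$ denote the positive part of a self-adjoint operator $Y$. Let $\mathcal B$ be the set of finite sums $\sum c_is_is_i^*$, where the $s_i\in S$ are unit vectors, $c_i\in\mathbb R$ and $\sum|c_i|\le1$. Define
$$\delta_*(z)=\lim_{\epsilon\downarrow0}\ \sup\{\operatorname{tr}X: X\in\mathcal B,\ \operatorname{tr}(P_zXP_z)_+\le\epsilon\},\qquad \delta_*(f)=\inf_{z\in T_f}\delta_*(z).$$
These numbers lie in $[0,1]$. In finite dimension, compactness shows that $\delta_*(z)$ is the largest trace of an $X\in\overline{\mathcal B}$ whose quadratic form is nonpositive on $z^\perp$.

**Theorem 1.** *The following hold for every cone $\Sigma$ and every regularizer $f$.*

*(a) For $z\ne0$, $\delta_*(z)=\inf\{\delta(M):Mz=0\}$. Moreover, for every $M$,*
$$(\delta_*(z)-\delta(M))\,|z|\le2|Mz|.\tag{2}$$

*(b) Suppose $\delta(M)<\delta_*(f)$, $x_0\in\Sigma$ and $|y-Mx_0|\le\eta\le\epsilon$. Then every minimizer $x^*$ of $f$ on $\{x:|Mx-y|\le\epsilon\}$ satisfies*
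$$|x^*-x_0|\le\frac{2(\eta+\epsilon)}{\delta_*(f)-\delta(M)}.$$

*(c) For every $\delta>\delta_*(f)$, uniform recovery fails for some $M$ with $\delta(M)<\delta$.*

Thus $\delta_*(f)$ is the largest admissible RIP constant. In particular $\delta_*(f)\ge\delta_{\rm TG}(f)$. The formula is variational, and our tool for evaluating it is the next bound. All random vectors in this paper take finitely many values.

**Theorem 2.** *Let $\mathbb EU=z\neq0$ and $x\in H$. If $U+x$ and $U-x$ always lie in $S$, then*
$$\delta_*(z)\ge\frac{2\operatorname{Re}\langle x,z\rangle}{|x|^2+\mathbb E|U|^2}.\tag{3}$$
*Suppose instead that $U$ is the last term of a finite martingale that starts at $z$ and has increments in $S$. If $\kappa\in[0,1]$, and $U+x$ and $\kappa U-x$ always lie in $S$, then*
$$\frac{2\delta_*(z)}{1+\delta_*(z)}\,\mathbb E|U+x|^2\ge2(1+\kappa)\operatorname{Re}\langle x,z\rangle+(1-\kappa^2)|z|^2.\tag{4}$$

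The expressions (1) correspond to a special choice in (3). Suppose $x_0\in\Sigma$ and $x_0+z=\mathbb EV$, with $V\in\Sigma$ and $|V|=\|x_0+z\|_\Sigma$. Take $U=V-x_0$ and $x=-\beta x_0$, with $\beta=1$ for cones and the optimal $\beta$ for unions of subspaces. Our gains in the examples come from splitting $z$ in other ways and from the martingale increments.

### 1.3 Exact values

A *block of size $N$* is a finite-dimensional Hilbert space of one of two types.

* **Group type:** an orthogonal sum of $N$ nonzero subspaces, called groups. Here $\operatorname{rk}v$ is the number of nonzero components of $v$, and $\|v\|_1$ is the sum of their norms. This includes $\mathbb R^N$ and $\mathbb C^N$ with the $\ell^1$ norm.
* **Matrix type:** the $n_1\times n_2$ matrices, with $N=\min(n_1,n_2)$. Here $\operatorname{rk}$ is the rank and $\|\cdot\|_1$ is the nuclear norm.

Let $H$ be the orthogonal sum of $J$ blocks of sizes $N_j$. For integers $1\le K_j\le N_j$ and weights $w_j>0$, put
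$$\Sigma=\{x:\operatorname{rk}x_j\le K_j\text{ for all }j\},\qquad f_w(x)=\sum_jw_j\|x_j\|_1.$$
Then $S=\{x:\operatorname{rk}x_j\le2K_j\text{ for all }j\}$. The infinite-dimensional block model of [1] has the same threshold, since its regularizer is infinite outside such a space.

**Theorem 3 (one block).** *For $J=1$,*
$$\delta_*(\|\cdot\|_1)=\begin{cases}1,&N\le2K,\\[2pt] \dfrac{(N-K)^2+K^2}{N^2-2K^2},&2K<N<(2+\sqrt2)K,\\[8pt] 1/\sqrt2,&N\ge(2+\sqrt2)K.\end{cases}$$
*In each case uniform recovery fails for some $M$ whose RIP constant equals this value.*

For several blocks, put $\omega_j=w_j\sqrt{K_j}$. Rescale and renumber so that $\omega_1=\min_j\omega_j=1$, and set
$$\alpha=\sum_j\omega_j^2,\qquad\gamma=\sqrt{(\alpha-1)/2},\qquad K_{\min}=\min_jK_j.$$
We have $J\le\alpha\le J\kappa_w^2$. The *balanced* weights $w_j=K_j^{-1/2}$ give $\alpha=J$.

**Theorem 4 (several blocks).**

*(a) In all cases $\delta_*(f_w)\ge1/\sqrt{1+\alpha}$. Equality holds if $\alpha\le3$ and $N_1\ge(2+\sqrt{1+\alpha})K_1$.*

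*(b) If $\alpha>3$, then*
$$\frac1{\delta_*(f_w)}\le1+\gamma+\frac1{2K_{\min}}.$$
*The last term can be omitted if every $2K_j/(1+\gamma)$ is an integer.*

*(c) If $\alpha>3$ and $N_1\ge(2+2\gamma)K_1$, then*
$$\frac1{\delta_*(f_w)}\ge1+\gamma-\frac1{8\gamma K_1^2}.$$
*The last term can be omitted if $2\gamma K_1$ is an integer.*

For balanced weights and large enough $N_1$, this gives the following comparison.

| Number of levels | Bound in [1] | True threshold |
|---|---|---|
| $2$ | $1/2$ | $1/\sqrt3$ |
| $3$ | $1/\sqrt5$ | $1/2$ |
| $9$, all $K_j$ divisible by 3 | $1/\sqrt{11}$ | $1/3$ |
| $J\to\infty$, any $K_j$ | $\sim\sqrt{1/J}$ | $\sim\sqrt{2/J}$ |

When $\alpha>3$ and the integrality conditions fail, we determine $1/\delta_*$ only up to the displayed additive errors.

**Theorem 5 (optimal regularizers).** *Let $f$ be any convex regularizer for this model.*

*(a) If $J=1$, then $\delta_*(f)\le\delta_*(\|\cdot\|_1)$, for all $N$ and $K$.*

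*(b) If $J\in\{2,3\}$ and $N_j\ge(2+\sqrt{1+J})K_j$ for all $j$, then $\delta_*(f)\le1/\sqrt{1+J}$. Hence the balanced norm is optimal.*

*(c) If $J\ge4$, $\gamma=\sqrt{(J-1)/2}$ and $N_j\ge(2+2\gamma)K_j$ for all $j$, then $1/\delta_*(f)\ge1+\gamma-1/(8\gamma K_{\min}^2)$.*

Section 7 shows that $\delta_*$ differs in general from both $\delta_{\rm TG}$ and $\delta_{\rm nec}$. In particular, the factor $\sqrt2$ in the table cannot be obtained by evaluating $\delta_{\rm TG}$ more carefully.

## 2. Proofs of Theorems 1 and 2

We use the following rescaling fact. If $\ell|s|^2\le|Ms|^2\le\ell'|s|^2$ on $S$, then some multiple of $M$ has RIP constant at most $(\ell'-\ell)/(\ell'+\ell)$.

**Proof of Theorem 1.** We treat the search for a counterexample as a convex problem in $M^*M$. Zhang, Josz, Sojoudi and Lavaei [8] used this idea for spurious local minima in matrix recovery.

Write $P=P_z$ and $\mathcal Q_R=\{Q=Q^*:0\preceq Q\preceq RP\}$. The operators $M^*M$ with $Mz=0$ are exactly the elements of $\bigcup_{R>0}\mathcal Q_R$. Also
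$$\delta(M)=\sup_{X\in\mathcal B}\operatorname{tr}((I-M^*M)X).$$
The set $\mathcal Q_R$ is convex and compact in the weak operator topology, and $\mathcal B$ is convex. The pairing $\operatorname{tr}((I-Q)X)$ is affine and continuous in each variable, with the trace norm on $\mathcal B$. Sion's minimax theorem [9] therefore gives
$$m_R:=\min_{Q\in\mathcal Q_R}\sup_{X\in\mathcal B}\operatorname{tr}((I-Q)X)=\sup_{X\in\mathcal B}\big[\operatorname{tr}X-R\operatorname{tr}(PXP)_+\big].$$
Let $\varphi(\epsilon)$ be the supremum in the definition of $\delta_*(z)$. Since $\operatorname{tr}X\le1$ on $\mathcal B$,
$$\varphi(\epsilon)-R\epsilon\le m_R\le\max\{\varphi(\epsilon),1-R\epsilon\}.$$
Hence $\inf_Rm_R=\delta_*(z)$, which is the first claim of (a).

For (2), we may assume $\delta:=\delta(M)<\delta_*(z)\le1$. Put $r=|Mz|/|z|$. If $r\ge\sqrt{1-\delta}$, then $r\ge1-\delta\ge\delta_*(z)-\delta$. Otherwise, every unit vector $s\in S$ satisfies
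$$0<r_-:=\sqrt{1-\delta}-r\le|MPs|\le\sqrt{1+\delta}+r=:r_+.$$
We have $r_+^2+r_-^2\ge2$ and $r_+^2-r_-^2\le2\delta+4r$. Since $MPz=0$, rescaling gives $\delta_*(z)\le\delta+2r$. This proves (2).

For (b), the vector $z=x^*-x_0$ is zero or lies in $T_f$, and $|Mz|\le\eta+\epsilon$. Now apply (2). For (c), choose $z\in T_f$ with $\delta_*(z)<\delta$ and apply (a). ∎

**Proof of Theorem 2.** Let $D_i$ be the martingale increments. For every Hermitian form $q$ we have $\sum_i\mathbb Eq(D_i)=\mathbb Eq(U)-q(z)$. Consequently
$$\mathbb Eq(U+x)-\Big[\mathbb Eq(\kappa U-x)+(1-\kappa^2)\sum_i\mathbb Eq(D_i)\Big]=2(1+\kappa)\operatorname{Re}q(x,z)+(1-\kappa^2)q(z).$$
For $q=|\cdot|^2$, call the first term $\mathcal D$ and the right side $\mathcal N$. The bracket is then $\mathcal D-\mathcal N$.

Now take $q=|M\cdot|^2$ with $Mz=0$. The right side vanishes, and every vector on the left lies in $S$. So, with $\delta=\delta(M)$,
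$$(1-\delta)\mathcal D\le(1+\delta)(\mathcal D-\mathcal N).$$
Taking the infimum over $M$ gives (4). When $\kappa=1$ the increments do not appear, so no martingale is needed, and (4) rearranges to (3). ∎

## 3. Preliminaries on blocks

A *frame* $(\phi_1,\dots,\phi_N)$ of a group block consists of one unit vector from each group, in any order. A frame of a matrix block has the form $\phi_i=p_iq_i^*$, with $(p_i)$ and $(q_i)$ orthonormal. We use three standard facts.

* **(F1)** Every $v$ equals $\sum\zeta_i\phi_i$ for some frame and some $\zeta_1\ge\dots\ge\zeta_N\ge0$. In any frame, $\sum c_i\phi_i$ has rank $\#\{i:c_i\neq0\}$ and $\|\cdot\|_1$-norm $\sum|c_i|$.
* **(F2)** The maximum of $|\langle s,\sum c_i\phi_i\rangle|^2$ over unit vectors $s$ of rank at most $k$ is the sum of the $k$ largest $|c_i|^2$.
* **(F3)** If $\operatorname{rk}x\le K$, then $\|x+v\|_1-\|x\|_1\ge\sum_{i>K}\zeta_i-\sum_{i\le K}\zeta_i$. Equality holds at $x=-\sum_{i\le K}\zeta_i\phi_i$.

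For (F3), see the proofs of Propositions 4.1 and 5.1 in [1].

Expand each block of $z\in H$ as in (F1). Define its *head mass* $a_j$ and *excess* $e_j$ by
$$a_j=K_j^{-1/2}\sum_{i\le K_j}\zeta_{j,i},\qquad e_j=K_j^{-1/2}\sum_{i>K_j}\zeta_{j,i}-a_j.$$
By (F3), a nonzero $z$ belongs to $T_{f_w}$ if and only if
$$\sum_j\omega_je_j\le0.\tag{5}$$

The next lemma is the pivotal sampling method of Deville and Tillé [10]. It gives a martingale version of the sparse convex decompositions in [2, 11].

**Lemma 6.** *Let $\pi\in[0,1]^n$ and $\sum\pi_i\le k$, with $k$ an integer. There is a finite martingale that starts at $\pi$, has 2-sparse increments, and ends at a vector $\chi\in\{0,1\}^n$ with at most $k$ ones. If $\sum\pi_i=k$, then $\chi$ has exactly $k$ ones.*

*Proof.* While two coordinates are fractional, increase one and decrease the other at the same rate until one of them reaches $0$ or $1$. Choose between the two directions with the probabilities that make the mean displacement zero. Each step preserves the sum and reduces the number of fractional coordinates. If one fractional coordinate remains, round it at random with the same mean. The final sum is the floor or the ceiling of $\sum\pi_i$. ∎

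## 4. Lower bounds on the threshold

### 4.1 Uneven splitting

Let $\tau_K$ be the piecewise linear interpolant of $m\mapsto1/(2-m)$ at the points $0,1/K,\dots,1$.

**Lemma 7.** *Let $v$ be a vector in one block, with sparsity parameter $K$, head mass $a$ and excess $e$. Let $d^2\ge2$. If $e>0$, suppose also that $m\in(2/d^2,1]$ is given.*

*Then $v=h+\mathbb EV$, where $h$ is deterministic, and $h$ and $V$ use disjoint sets of frame vectors, at most $2K$ in total. Moreover,*
$$\mathbb E|V|^2-(d^2-1)|h|^2\le\begin{cases}-(d^2-1)e^2,&e\le0,\\[2pt] \Big(\tau_K(m)+\dfrac1{d^2m-2}\Big)e^2,&e>0.\end{cases}\tag{6}$$

*Proof.* We may assume $v\ne0$, so that $a>0$.

Suppose $e\le0$. Put $\theta=a/\sqrt K$ and $h=\sum_{i\le K}\zeta_i\phi_i$. The numbers $\zeta_i/\theta$, $i>K$, lie in $[0,1]$ and have sum at most $K$. Apply Lemma 6 to them, and let $V=\theta\sum_{i>K}\chi_i\phi_i$. Then $\mathbb E|V|^2=a(a+e)$ and $|h|^2\ge a^2$. Since $d^2-1\ge1$ and $-a\le e\le0$, the left side of (6) is at most $(d^2-1)ae\le-(d^2-1)e^2$.

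Suppose $e>0$. For an integer $0\le k\le K$, put
$$\mu=k/K,\qquad\theta=K^{-1/2}\Big(a+\frac e{2-\mu}\Big).$$
Since the $\zeta_i$ are nonincreasing,
$$\sum_{i>k}\zeta_i\le\sqrt K\,(e+(2-\mu)a)=(2K-k)\theta,\qquad\sum_{i\le k}\zeta_i^2\ge\mu a^2.$$
Let $k'=\max(k,\#\{i:\zeta_i>\theta\})$. Then $k'\le K$, because $\theta>\zeta_K$. The coefficients with $i>k'$ are at most $\theta$, and their sum is at most $(2K-k')\theta$.

Take $h=\sum_{i\le k'}\zeta_i\phi_i$. Use Lemma 6 to get $V=\theta\sum_{i>k'}\chi_i\phi_i$ with mean $v-h$ and at most $2K-k'$ nonzero terms. The left side of (6) is then at most
$$(2K-k)\theta^2-(d^2-1)\mu a^2=\frac{e^2}{2-\mu}+2ea-(d^2\mu-2)a^2.$$
Write $m$ as a convex combination of its neighbouring grid points $\mu$. For at least one of them, the last expression is at most
$$\tau_K(m)e^2+2ea-(d^2m-2)a^2.$$
Maximizing over $a$ gives (6). ∎

**Proof of the inequality in Theorem 4(a), and of Theorem 4(b).** Let $z\in T_{f_w}$, and apply Lemma 7 in every block with common parameters $d$ and $m$. Put $h=\sum h_j$, $V=\sum V_j$ and $U=h+V$. Then $U\pm dh\in S$ and $\langle h,z\rangle=|h|^2$. Suppose that
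$$\mathbb E|V|^2\le(d^2-1)|h|^2.\tag{7}$$
Then $h\ne0$, and (3) with $x=dh$ gives $\delta_*(z)\ge1/d$.

If no $e_j$ is positive, (7) holds for every $d^2\ge2$. By (5), this covers $J=1$.

Otherwise, the set $I=\{j:e_j\le0\}$ omits at least one index, so $\sum_{j\in I}\omega_j^2\le\alpha-1$. By (5) and Cauchy–Schwarz,
$$\sum_{j\notin I}e_j^2\le\Big(\sum_{j\notin I}\omega_je_j\Big)^2\le\Big(\sum_{j\in I}\omega_j|e_j|\Big)^2\le(\alpha-1)\sum_{j\in I}e_j^2.$$
Summing (6) over the blocks shows that (7) holds whenever
$$(\alpha-1)\Big(\max_j\tau_{K_j}(m)+\frac1{d^2m-2}\Big)\le d^2-1.\tag{8}$$
For $m=1$ and $d^2=1+\alpha$, condition (8) is an equality. This proves $\delta_*(f_w)\ge1/\sqrt{1+\alpha}$.

Now let $\alpha>3$ and $d\ge1+\gamma>2$, and take $m=2/d$. Then
$$\frac1{2-m}+\frac1{d^2m-2}=\frac{d+1}{2(d-1)}.$$
If $d=1+\gamma$ and every $mK_j$ is an integer, then $\tau_{K_j}(m)=1/(2-m)$, and (8) is again an equality.

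In general, if $m_0\le m\le m_1$ are consecutive grid points, then
$$\tau_K(m)-\frac1{2-m}=\frac{(m-m_0)(m_1-m)}{(2-m_0)(2-m)(2-m_1)}\le\frac m{K(2-m)^2}=\frac d{2K(d-1)^2}.$$
Since $\alpha-1=2\gamma^2$, condition (8) therefore follows from
$$\gamma^2\Big(1+\frac1{K_{\min}(d-1)}\Big)\le(d-1)^2.$$
Take $d=1+\gamma+1/(2K_{\min})$. The left side is at most $\gamma^2+\gamma/K_{\min}$, and the right side is at least that. ∎

### 4.2 The lower bound in Theorem 3

If $N\le2K$, then $S=H$, so $\delta_*(z)=1$ for every $z\neq0$. The bound $1/\sqrt2$ was just proved. It remains to treat $L:=(N-K)/K\in(1,1+\sqrt2)$.

Let $z$ be a descent vector. Put $h=\sum_{i\le K}\zeta_i\phi_i$ and $y=z-h$. We construct a martingale with increments in $S$, starting at $y$ and ending at a combination $V$ of at most $K$ of the vectors $\phi_i$, $i>K$, such that
$$A:=\mathbb E|V|^2\le\min\{|h|^2,\ L|y|^2\}.\tag{9}$$

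If $\operatorname{rk}y\le K$, take $V=y$. Otherwise, continuity gives $\theta>0$ with $\sum_{i>K}\min(\zeta_i/\theta,1)=K$. Apply Lemma 6 to $\pi_i=\min(\zeta_i/\theta,1)$, and set
$$V=\sum_{i>K}\max(\zeta_i,\theta)\chi_i\phi_i.$$
The increments have rank at most $2$, so they lie in $S$.

By (5), $K\theta\le\sum_{i>K}\zeta_i\le\sum_{i\le K}\zeta_i$. Every coefficient of $V$ is therefore at most the mean of $\zeta_1,\dots,\zeta_K$, which gives $A\le|h|^2$. With $R=\sum_{i>K}(\zeta_i^2-\theta^2)_+$, Cauchy–Schwarz on the $LK$ tail indices gives
$$A=K\theta^2+R,\qquad|y|^2=\sum_{i>K}\min(\zeta_i,\theta)^2+R\ge\frac{K\theta^2}L+R.$$
This proves (9).

Apply (4) with
$$U=h+V,\qquad x=(L-1)h,\qquad\kappa=\frac{L(L-1)}{L+1}\in(0,1).$$
Here $\mathcal D=\mathbb E|U+x|^2=L^2|h|^2+A$. Let $\mathcal N$ be the right side of (4). Using $L(L-1-\kappa)=\kappa$, we find
$$\frac{L\mathcal N}{1+\kappa}-\mathcal D=\kappa(|h|^2-A)+(1-\kappa)(L|y|^2-A)\ge0.$$
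Thus $2\delta_*(z)/(1+\delta_*(z))\ge(1+\kappa)/L=(L^2+1)/(L^2+L)$. Equivalently,
$$\delta_*(z)\ge\frac{L^2+1}{L^2+2L-1}=\frac{(N-K)^2+K^2}{N^2-2K^2}.\qquad∎$$

## 5. Operators for which recovery fails

Fix an arbitrary frame in each block. Put
$$g_j=K_j^{-1/2}\sum_{i\le K_j}\phi_{j,i},\qquad g=\sum_j\omega_jg_j,\qquad u_L=K_1^{-1/2}\sum_{K_1<i\le(1+L)K_1}\phi_{1,i},$$
where $LK_1$ is an integer not exceeding $N_1-K_1$. Then $|g|^2=\alpha$ and $|u_L|^2=L$.

Each kernel vector constructed below has nonnegative, nonincreasing coefficients, constant on the first $K_j$ indices of each block. Its excesses are
$$e_1=\alpha-1,\qquad e_j=-\omega_j\quad(j\ge2).\tag{10}$$
It is therefore a descent vector, by (5).

### 5.1 Projections

Following [3], we first test multiples of $P_z$. Let $E_1$ be the sum of the $2K_j$ largest squared coefficients of $z$, taken over all blocks, and let $E_2=|z|^2-E_1$. By (F2), the minimum of $|P_zs|^2$ over unit vectors $s\in S$ is $E_2/(E_1+E_2)$. The maximum is $1$ when $N_1\ge2$, since $S$ then contains a two-dimensional subspace. Hence
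$$\min_{t>0}\delta(tP_z)=\frac1{1+2E_2/E_1}.\tag{11}$$

**Theorem 3, first two cases.** If $N\le2K$, take $M=0$. In the middle case take $z=g+u_L/L$, with $L=(N-K)/K$. Then $E_1=1+L^{-2}$ and $E_2=(L-1)/L^2$. So (11) equals $(L^2+1)/(L^2+2L-1)$, as required.

**Theorem 4(c).** Put $\lambda=\lceil2\gamma K_1\rceil/K_1$ and $a=2\gamma^2/\lambda$, and take
$$z=a(g_1+u_{1+\lambda})+\sum_{j\ge2}\omega_jg_j.$$
The hypothesis on $N_1$ ensures that this vector is defined. We have $e_1=\lambda a=\alpha-1$, $E_1=2\gamma^2+2a^2$ and $E_2=\lambda a^2$. The reciprocal of (11) is
$$1+\frac{4\gamma^2\lambda}{\lambda^2+4\gamma^2}=1+\gamma-\frac{\gamma(\lambda-2\gamma)^2}{\lambda^2+4\gamma^2}\ge1+\gamma-\frac1{8\gamma K_1^2}.$$
It equals $1+\gamma$ if $2\gamma K_1$ is an integer. ∎

### 5.2 An exact construction for $\alpha\le3$

The next proposition completes the proofs of Theorem 4(a) and of Theorem 3, which is the case $\alpha=1$.

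**Proposition 8.** *Let $1\le\alpha\le3$, $d=\sqrt{1+\alpha}$ and $N_1\ge(2+d)K_1$. Put $L=\min(N_1/K_1-1,\,3)$ and $z=g+(\alpha/L)u_L$. There is an operator $M$ with $Mz=0$ and $\delta(M)\le1/d$.*

Here $\alpha\le1+d\le L\le3$, so $z$ has the form described before (10).

*Proof.* **Step 1: a weighted inequality on $S$.** Decompose $v=v_h+v_t+v_o$ orthogonally, as follows.

* All blocks $j\ge2$ belong to $v_h$.
* If block 1 has group type, the groups containing its first $K_1$ frame vectors belong to $v_h$. Its other groups form $v_t$, and $v_o=0$.
* If block 1 has matrix type, use orthonormal bases in which its frame consists of the diagonal matrix units. The upper left $K_1\times K_1$ corner belongs to $v_h$. The complementary lower right corner is $v_t$, and the two off-diagonal corners form $v_o$.

Set
$$\mathsf h=|v_h|^2+\tfrac12|v_o|^2,\qquad\mathsf t=|v_t|^2+\tfrac12|v_o|^2,\qquad\xi=\langle v,g\rangle,\qquad\psi=\langle v,u_L\rangle.$$
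We claim that for $v\in S$, $A,B\ge0$, and real $p,p'$ with $|p|\ge|p'|$,
$$|p\sqrt A\,\xi+p'\sqrt B\,\psi|^2\le(\alpha p^2+p'^2)(A\mathsf h+B\mathsf t).\tag{12}$$
Indeed, $\tilde v=\sqrt A\,v_h+\sqrt B\,v_t+(AB)^{1/4}v_o$ lies in $S$: in the matrix case it is obtained by scaling rows and columns. The arithmetic–geometric mean inequality gives $|\tilde v|^2\le A\mathsf h+B\mathsf t$. The left side of (12) is $|\langle\tilde v,pg+p'u_L\rangle|^2$, so (12) follows from (F2).

**Step 2: the operator.** Put $\sigma=d^2/(L-1)$ and $c=\sigma-1$. Since $1+d\le L\le3$,
$$0\le(\alpha-1)/2\le c\le d-1\le1.\tag{13}$$
Let $G=c(|\xi|^2+|\psi|^2)+2\operatorname{Re}(\xi\bar\psi)$. Define a Hermitian form $q$ by
$$\begin{aligned}d^2q(v)&=\sigma(\alpha\mathsf h+L\mathsf t)-G\\&=\sigma(\alpha\mathsf h-|\xi|^2)+\sigma(L\mathsf t-|\psi|^2)+|\xi-\psi|^2.\end{aligned}$$
The last three terms are nonnegative, by Cauchy–Schwarz, and they all vanish at $v=z$. Hence $q=|M\cdot|^2$ for some $M$ with $Mz=0$.

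**Step 3: its RIP constant.** We have $|v|^2=\mathsf h+\mathsf t$, $\sigma\alpha-d^2=c\alpha-1$ and $\sigma L-d^2=\sigma$. Thus $\delta(M)\le1/d$ is equivalent to
$$\varepsilon G\le A\mathsf h+B\mathsf t\qquad(v\in S,\ \varepsilon=\pm1),\tag{14}$$
where $A=d+\varepsilon(c\alpha-1)$ and $B=d+\varepsilon\sigma$.

Fix $\varepsilon$, and put $b=d+\varepsilon>0$ and $k=1+\varepsilon cb$. Then $\alpha=b(d-\varepsilon)$, $A=\alpha k/b$ and $B=b+\varepsilon c$. By (13), the numbers $k,A,B$ are nonnegative. With $Z=bk+B$, comparison of coefficients gives the identity
$$|k\xi+\varepsilon B\psi|^2-\varepsilon ZG=(1-c^2)|\xi-\varepsilon b\psi|^2\ge0.$$
Take $p=\sqrt{bk/\alpha}$ and $p'=\varepsilon\sqrt B$. By (13),
$$p^2-p'^2=\frac{1+2c-\alpha}{d-\varepsilon}\ge0.$$
So (12) applies, and it yields
$$\varepsilon ZG\le|k\xi+\varepsilon B\psi|^2\le Z(A\mathsf h+B\mathsf t).$$
This proves (14) when $Z>0$. If $Z=0$, then $k=B=0$, which forces $\varepsilon=-1$ and $c=1$. In that case $\varepsilon G=-|\xi+\psi|^2\le0$, so (14) also holds. ∎

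For example, take 1-sparse vectors in $\mathbb R^4$. The construction gives
$$M^*M=\frac12\begin{pmatrix}1&-1&-1&-1\\-1&3&0&0\\-1&0&3&0\\-1&0&0&3\end{pmatrix}.$$
Its kernel contains $(3,1,1,1)$. Its $2\times2$ principal submatrices have eigenvalues $1\pm1/\sqrt2$ or $3/2$.

## 6. Proof of Theorem 5

The case $J=1$, $N\le2K$ is trivial. In every other case, let $\bar\delta$ be the claimed upper bound on $\delta_*(f)$.

Use the constructions of Section 5 with balanced weights, letting each block $i$ in turn play the role of block 1. For every choice of frames, we obtain a vector $z^{(i)}\neq0$ annihilated by an operator with RIP constant at most $\bar\delta$. By (10), its vector of excesses $e^{(i)}$ has entry $J-1$ in position $i$ and $-1$ elsewhere. In particular $\sum_ie^{(i)}=0$.

The function $f$ is finite on $\operatorname{conv}\Sigma=H$, so it is continuous. Adapting an idea of [6, 7], we maximize it over vectors with flat coefficients. For $a\in\mathbb R^J$, set
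$$\Phi(a)=\max_{\text{frames}}f\Big(\sum_ja_jg_j\Big).$$
The maximum exists by compactness. The function $\Phi$ is convex and even in each coordinate. It is therefore nondecreasing in each coordinate on $[0,\infty)^J$.

Write $\mathbf 1=(1,\dots,1)$. We claim that there are $a\in(0,\infty)^J$ and an index $i$ such that, for every $\epsilon>0$,
$$\Phi\big(a+t(e^{(i)}-\epsilon\mathbf 1)\big)\le\Phi(a)\quad\text{for all sufficiently small }t>0.\tag{15}$$
To see this, choose a point $a\in(0,\infty)^J$ at which $\Phi$ is differentiable.

* If $\nabla\Phi(a)\ne0$, then $\nabla\Phi(a)\cdot\mathbf 1>0$. Since the $e^{(i)}$ sum to zero, some $i$ has $\nabla\Phi(a)\cdot e^{(i)}\le0$. This gives (15).
* If $\nabla\Phi(a)=0$, then $a$ minimizes $\Phi$, so $\Phi$ is constant on $\prod_j[0,a_j]$. Then (15) holds after replacing $a$ by $a/2$.

Fix frames attaining $\Phi(a)$. In these frames put
$$x=\sum_ja_jg_j\in\Sigma,\qquad z_\epsilon=z^{(i)}+\epsilon\sum_jg_j,\qquad a'=a+t(e^{(i)}-\epsilon\mathbf 1).$$
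For small $t>0$, the absolute values of the coefficients of $x-tz_\epsilon$ in block $j$ sum to $a_j'\sqrt{K_j}$. Each is at most $a_j'/\sqrt{K_j}$, because the first $K_j$ are equal and the others are $O(t)$.

By Lemma 6, $x-tz_\epsilon$ is a convex combination of vectors $\sum_ja_j'g_j$ formed from frames that are permuted and changed in sign. Hence
$$f(x-tz_\epsilon)\le\Phi(a')\le\Phi(a)=f(x),$$
and so $-tz_\epsilon\in T_f$.

Let $M$ satisfy $Mz^{(i)}=0$ and $\delta(M)\le\bar\delta$. By (2),
$$(\delta_*(f)-\bar\delta)|z_\epsilon|\le2|Mz_\epsilon|.$$
Letting $\epsilon\to0$ gives $\delta_*(f)\le\bar\delta$. ∎

## 7. The earlier constants are not sharp

**Proposition 9.** *If block 1 has group type and $N_1\ge(1+\alpha)K_1$, then $\delta_{\rm TG}(f_w)\le1/\sqrt{1+\alpha}$.*

*Proof.* Let $n=\lceil\alpha K_1\rceil$, $L=n/K_1$ and $z=g+(\alpha/L)u_L\in T_{f_w}$. Fix $x\in\Sigma$. By (F2), $|\langle x,z\rangle|\le\sqrt\alpha\,|x|$.

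Write $x+z=\mathbb EV$, with $V\in\Sigma$ and $|V|=\|x+z\|_\Sigma$. At least $n$ groups in block 1 of $x+z$ have norm at least $b=\alpha/(L\sqrt{K_1})$. Choose $n$ of them, and let $\pi_i$ be the probability that the component $V_i$ of $V$ in the $i$-th one is nonzero. Then $\sum\pi_i\le K_1$, and $\mathbb E|V_i|^2\ge|\mathbb EV_i|^2/\pi_i$ by Cauchy–Schwarz. Therefore
$$\|x+z\|_\Sigma^2-|x+z|^2\ge b^2\sum_{i=1}^n(\pi_i^{-1}-1)\ge b^2(n^2/K_1-n)=\alpha^2(1-1/L).$$
Since $|z|^2=\alpha+\alpha^2/L$, the square root in (1) is at least $\sqrt{\alpha+\alpha^2}$. The claim follows. ∎

For nine balanced levels with each $K_j$ divisible by 3 and $N_1\ge10K_1$, we obtain
$$\delta_{\rm TG}\le1/\sqrt{10}<1/3=\delta_*.$$
As $J\to\infty$, under the hypothesis of Proposition 9, $\delta_*/\delta_{\rm TG}\ge\sqrt2-o(1)$. This answers the strong sharpness question of [1] negatively, in that paper's principal application.

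Finally, consider the projection constant $\delta_{\rm nec}(f)=\inf\{\delta(tP_z):z\in T_f,\ t>0\}$.

**Proposition 10.** *If $J=1$ and $N\ge(2+\sqrt2)K$, then $\delta_{\rm nec}(\|\cdot\|_1)>\delta_*(\|\cdot\|_1)=1/\sqrt2$.*

*Proof.* Let $z$ be a descent vector with head mass $a$, and put $b=\sqrt K\zeta_{2K}$. By (5), $E_2\le b(a-b)$. Also $E_1\ge a^2+b^2$. Hence
$$\frac{E_2}{E_1}\le\frac{b(a-b)}{a^2+b^2}\le\frac{\sqrt2-1}2.$$
Equality on the right requires $a/b=1+\sqrt2$. Equality on the left then requires the nonzero $\zeta_i$, $i>K$, to equal $\zeta_{2K}$ and to sum to $\sqrt K\,a$. That would make $a/b$ rational. So $E_2/E_1<(\sqrt2-1)/2$ for every descent vector. The unit descent vectors form a compact set by (5), and (11) gives the result. ∎

This answers the question of [6] on the equality of $\delta_{\rm nec}$ and the sharp threshold negatively as well.
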